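\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sv}{\mathrm{sVV}}
\newcommand{\sBr}{\mathsf{A}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\JJ}{\mathrm{J}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
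\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Branching rules for periplectic Brauer algebras]{Irreducible representations of degenerate affine periplectic Brauer algebras and their branching rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of the degenerate affine periplectic Brauer algebra over an algebraically closed field of characteristic different from $2$, and we prove a branching rule for all of them. Each generalized eigenspace of the last polynomial generator has an irreducible socle and an irreducible head, and both can be read off from the crystal of the degenerate affine Hecke algebra. For the finite periplectic Brauer algebra this gives an analogue of Kleshchev's modular branching rules. The proof rests on a general theorem about chains of adjoint functors, which also shows that the translation functors on category $\cO$ for the periplectic Lie superalgebra send simple modules to zero or to modules with simple socle and head. We also determine the Jacobson radical and the minimal primes of the affine algebra, and we show that its complex irreducible characters give a positive basis of the coordinate ring of the symplectic group.
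\end{abstract}
\maketitle

\section*{Introduction}

The periplectic Brauer algebra $\sBr_n$ arose in Moon's work on the invariant theory of the periplectic Lie superalgebra $\fp(N)$ \cite{Moon}. It is drawn with ordinary Brauer diagrams, but its cups and caps are odd, and this forces every closed loop to vanish. Adjoining commuting variables $y_1,\dots,y_n$ that imitate its Jucys--Murphy elements gives the degenerate affine periplectic Brauer algebra $\sv_n$ \cite{VW,ChenPeng}. This algebra maps onto $\sBr_n$ and onto the degenerate affine Hecke algebra $\HH_n$, and it acts on $M\otimes V^{\otimes n}$ for every $\fp(N)$-module $M$.

For the Hecke algebras, the inductive method of Okounkov and Vershik \cite{OV} survives the loss of semisimplicity. Take an irreducible $\HH_m$-module $Z$ and form the generalized $a$-eigenspace of $y_m$. If this $\HH_{m-1}$-module is not zero, then its socle and its head are the same irreducible module $\tilde e_aZ$, which occurs in it a known number $\eps_a(Z)$ of times. The operators $\tilde e_a$ and their inverses $\tilde f_a$ make the set of irreducible modules into a crystal. This theory is due to Kleshchev, Grojnowski and Vazirani \cite{Kleshchev,Grojnowski,GV}, and it contains the modular branching rules for symmetric groups.

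Im and Norton \cite{IN} took up the inductive method for $\sBr_n$ and $\sv_n$. They built a tower of irreducible calibrated representations on the hook representations of $S_n$, and found that their restrictions are usually indecomposable, with socle different from the head. They expected the cup-cap filtration to organize the irreducible $\sv_n$-modules, and they named the branching graph and the Jacobson radical as open problems. The difference between socle and head has a structural cause. The functor that takes the $a$-eigenspace has the $(a-1)$-eigenspace functor as its left adjoint and the $(a+1)$-eigenspace functor as its right adjoint. So the theory of Chuang and Rouquier \cite{CR}, which needs a biadjoint pair, does not apply as it stands.

In this paper we treat all irreducible representations, calibrated or not, in every characteristic other than $2$. The irreducible $\sv_n$-modules are finite-dimensional. There is one of them, $\LL_n(Z)$, for each irreducible $\HH_m$-module $Z$ with $m\in\{n,n-2,\dots\}$ and $m>0$. For $m=n$ it is $Z$ itself. For $c=a\pm1$ and $\eps_a(Z)>0$ put
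\begin{equation}\label{rule}
Z^{a\to c}=\begin{cases}\tilde e_aZ&\text{if }\eps_c(\tilde e_aZ)>\eps_c(Z),\\ \tilde f_cZ&\text{otherwise.}\end{cases}
\end{equation}
Our main result is Theorem \ref{branching}. For $m<n$ it says that \emph{the generalized $a$-eigenspace of $y_n$ on $\LL_n(Z)$ is nonzero exactly when $\eps_a(Z)>0$, and it then has socle $\LL_{n-1}(Z^{a\to a-1})$ and head $\LL_{n-1}(Z^{a\to a+1})$, each occurring $\eps_a(Z)$ times as a composition factor.}

The closest earlier results concern situations in characteristic zero where the eigenspace functors square to zero. Coulembier and Ehrig \cite{CE} determined the induction functors for $\sBr_n$ there, and the complex case of our rule for $\sBr_n$ can be extracted from their work. Translation functors on finite-dimensional $\fp(N)$-modules were analyzed in \cite{Translation} and by Nehme \cite{Nehme}. The irreducible $\sBr_n$-modules were labeled in \cite{KT,Coulembier}, and calibrated $\sv_2$-modules were studied in \cite{DHIN}. Nehme and Stroppel \cite{NS} introduced graded versions of $\sv_n$ and of its cyclotomic quotients, and used them to categorify a quantization of the electrical Lie algebra of Lam and Pylyavskyy \cite{LP}. The link with electrical Lie algebras is theirs, and Theorem \ref{relations} is an ungraded counterpart of their categorification theorem. We know of no earlier branching rule for general $\sv_n$-modules, or for $\sBr_n$ in positive characteristic.

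The paper is arranged as follows. Section \ref{algebras} sets up the algebras and proves a lemma about polynomials on the outer edge of a diagram. Its first consequence is a basis theorem for all cyclotomic quotients (Theorem \ref{cyclotomic}). In Section \ref{irreducibles} we classify the irreducible modules (Theorem \ref{classification}) and find the linear relations satisfied by their characters. Section \ref{adjoints} proves a socle theorem for any chain of adjoint functors with these relations (Theorem \ref{abstract}). In Section \ref{graph} we deduce the branching rule, specialize it to $\sBr_n$, and apply the same theorem to category $\cO$ for $\fp(N)$ (Corollary \ref{catO}). In Section \ref{products} we show that the shuffle product of two characters is a character. This leads to the symplectic group (Theorem \ref{symplectic}) and to the Jacobson radical (Theorem \ref{radical}).

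\section{The algebras and their cyclotomic quotients}\label{algebras}

\subsection{Definitions} Throughout, $\kk$ is an algebraically closed field of characteristic different from $2$. It is convenient to handle all $n$ at once.

\begin{definition}\cite{VW}
The strict monoidal supercategory $\cW$ has objects $0,1,2,\dots$, with tensor product given by addition. It is generated by an even \emph{crossing} $s:2\to2$, an even \emph{dot} $y:1\to1$, an odd \emph{cap} $b:2\to0$ and an odd \emph{cup} $b^*:0\to2$. Subscripts give positions, and $e_i=b_i^*b_i$. The relations are those of the symmetric group for the $s_i$, together with
\begin{gather*}
b_1b_2^*=-1,\qquad b_2b_1^*=1,\qquad s_2b_1^*=s_1b_2^*,\qquad s_1b_1^*=-b_1^*,\\
y_2=s_1y_1s_1+s_1+e_1,\qquad b_1y_2=b_1(y_1+1).
\end{gather*}
We write $\cW(m,n)$ for the morphisms from $m$ to $n$, and $\sv_n=\cW(n,n)$.
\end{definition}

Every element of $\cW(m,n)$ has parity $(n-m)/2$. The following consequences of the relations are proved in \cite{VW}:
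\begin{equation}\label{slide}
\begin{gathered}
b_1s_2=b_2s_1,\qquad b_1s_1=b_1,\qquad y_2b_1^*=(y_1-1)b_1^*,\\
s_1y_1=y_2s_1-1-e_1,\qquad s_1y_2=y_1s_1+1-e_1.
\end{gathered}
\end{equation}
They give $s_1y_1^jb_1^*=-y_1^jb_1^*$ up to terms containing a loop with fewer than $j$ dots. Applying $b_1$ and dividing by $2$, we get by induction
\begin{equation}\label{bubble}
b_1g(y_1)b_1^*=0,\qquad s_1g(y_1)b_1^*=-g(y_1)b_1^*\qquad\text{for all }g\in\kk[y].
\end{equation}

For each pairing of the endpoints, fix a \emph{normal diagram}. It has no loops, the least possible number of crossings, and at most one critical point on each strand. A \emph{dotted normal diagram} has in addition some dots at one chosen end of each strand.

\begin{theorem}\label{basis}\cite[Theorem 2]{VW}
The dotted normal diagrams form a basis of $\cW(m,n)$. Modulo diagrams with fewer dots, a diagram without loops depends up to sign only on its pairing and on the number of dots on each strand.
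\end{theorem}

The theorem is stated over $\C$ in \cite{VW}. Straightening a diagram uses only the relations and \eqref{bubble}, so the dotted normal diagrams span over $\Z[\frac12]$. They are then a basis over $\Z[\frac12]$, and hence over $\kk$. By the second sentence of the theorem, we may choose any other loop-free drawings of them and still have a basis.

The diagrams with a cup span the ideal $(e_1)\subset\sv_n$, which is also the span of all morphisms factoring through an object smaller than $n$. The quotient map is $\Phi_n:\sv_n\to\HH_n$, and $\sv_n/(y_1)=\sBr_n$; see \cite[Section 1]{IN}.

\subsection{Facts about the degenerate affine Hecke algebra}
Let $M$ be a finite-dimensional $\kk[y_1,\dots,y_n]$-module and $\ba=a_1\cdots a_n$ a word in the alphabet $\kk$. We write $M_\ba$ for the generalized eigenspace and $\pi_\ba$ for the projection onto it. The \emph{character} of $M$ is the function $\ch M(\ba)=\dim M_\ba$, and the words where it is nonzero are the \emph{weights}. The shuffle product of two functions on words is denoted by $*$.

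Let $\cB$ be the set of isomorphism classes of irreducible $\HH_m$-modules for all $m\geq0$, and write $|Z|=m$. All weights of $Z\in\cB$ are rearrangements of the same \emph{letters}, and only finitely many $Z$ have given letters. The set $\cB$ is labeled by multisegments, which must be aperiodic in positive characteristic, and the crystal operators have an explicit signature rule \cite{LTV,Vazirani}.

Let $U_0$ be the $\C$-algebra with generators $u_a$ for $a\in\kk$ and relations
\[
u_au_c=u_cu_a\quad(c\neq a\pm1),\qquad u_a^2u_c-2u_au_cu_a+u_cu_a^2=0\quad(c=a\pm1).
\]
Put $u_\ba=u_{a_1}\cdots u_{a_n}$. We use the following results, for which we refer to \cite[Part I]{Kleshchev}; see also \cite{Ariki,Grojnowski,GV}.

\begin{enumerate}
\item[(H1)] If $f$ is monic of degree $\ell$, then $\HH_n/(f(y_1))$ has as a basis the elements $wy_1^{j_1}\cdots y_n^{j_n}$ with $w\in S_n$ and all $j_i<\ell$.
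\item[(H2)] There is a unique irreducible $\HH_r$-module with weight $a^r$, the \emph{Kato module}. It has dimension $r!$, and $y_1$ and $y_r$ have Jordan blocks of size $r$ on it.
\item[(H3)] Let $\eps_a(Z)$ be the largest $r$ such that a weight of $Z$ ends in $a^r$. The minimal polynomial of $y_{|Z|}$ on $Z$ is $\prod_a(y-a)^{\eps_a(Z)}$. If $\eps_a(Z)>0$, the generalized $a$-eigenspace has socle and head $\tilde e_aZ$, and $\eps_a(\tilde e_aZ)=\eps_a(Z)-1$. For each $Z'\in\cB$ there is a unique $Z=\tilde f_aZ'$ with $\tilde e_aZ=Z'$.
\item[(H4)] The rule $u_\ba\mapsto\sum_Z\ch Z(\ba)\,Z$ defines a linear isomorphism $U_0\to\C\cB$. For $f=\prod_a(y-a)^{\ell_a}$, it maps the right ideal $\sum_au_a^{\ell_a+1}U_0$ onto the span of the $Z$ with $|Z|>0$ and $f(y_1)Z\neq0$.
\item[(H5)] The induction product $Z\circ Z'$ has character $\ch Z*\ch Z'$. It is irreducible if $Z$ and $Z'$ are \emph{separated}, meaning that no letter of $Z$ differs from a letter of $Z'$ by an integer.
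\end{enumerate}

\subsection{Polynomials on the edge of a diagram}
A polynomial placed on the leftmost strand at some level of a diagram can be brought to a level with as many strands as the boundary. The next lemma says this precisely.

\begin{lemma}\label{edge}
For $f\in\kk[y]$ and $r\geq1$,
\[
\cW(r,m)\,f(y_1)\,\cW(m,r)\subseteq \sv_m\,f(y_1)\,\sv_m .
\]
The same holds with $f(y_r)$ on the left side and $f(y_m)$ on the right side. For $m=0$ the right side is read as $0$.
\end{lemma}

\begin{proof}
We prove the first inclusion; the proof of the second is its mirror image. Let $\alpha\in\cW(r,m)$ and $\beta\in\cW(m,r)$. The top left endpoint of a diagram lies on a through strand or on a cup. So by Theorem \ref{basis} we may assume that $\beta=(y^j\otimes\beta')w$ with $w\in S_m$, or that $\beta=(y^j\otimes\beta')b_1^*$. In the first case
\[
\alpha f(y_1)\beta=\alpha(y^j\otimes\beta')\cdot f(y_1)\cdot w,
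\]
as required. In the second case $\alpha f(y_1)\beta=\gamma\,g(y_1)b_1^*$, where $\gamma\in\cW(m+2,m)$ and $f$ divides $g$.

The bottom left endpoint of a diagram in $\cW(m+2,m)$ is joined to the top, to its neighbor, or to a later bottom endpoint. Accordingly we may assume that $\gamma$ is one of
\[
w(y^i\otimes\gamma'),\qquad \gamma'b_1y_1^i,\qquad \gamma'b_1s_2y_1^i(1_2\otimes w),
\]
with $w\in S_m$. Put $h=y^ig$. For the first form the product is $w\cdot h(y_1)\cdot(1\otimes\gamma')b_1^*$. For the second it is $0$ by \eqref{bubble}. For the third it is $\gamma'\cdot b_1s_2h(y_1)b_1^*\cdot w$, and \eqref{slide} and \eqref{bubble} give
\[
b_1s_2h(y_1)b_1^*=b_2s_1h(y_1)b_1^*=-b_2h(y_1)b_1^*=-h(y_1).
\]
When $m=0$, only the cup form of $\beta$ and the second form of $\gamma$ occur.
\end{proof}

\subsection{Cyclotomic quotients}
For a monic polynomial $f$ of degree $\ell\geq1$, put $\sv_n^f=\sv_n/(f(y_1))$. In contrast with the usual Brauer case, no admissibility condition on $f$ is needed.

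\begin{theorem}\label{cyclotomic}
The dotted normal diagrams with fewer than $\ell$ dots on each strand form a basis of $\sv_n^f$. Thus $\dim\sv_n^f=\ell^n(2n-1)!!$.
\end{theorem}

\begin{proof}
Each $y_i$ differs from a conjugate of $y_1$ by an element without dots. So, modulo morphisms that factor through $f(y_1)$, we can trade $\ell$ dots at an endpoint for diagrams with fewer dots. This proves spanning, and the argument applies to every $\cW(m,n)$.

Suppose that a nontrivial combination $x$ of the stated diagrams lies in $(f(y_1))$. Let $D$ be a diagram in $x$ with the most dots. Bend the bottom endpoints of $x$ upward on the right, compose with a permutation of the $2n$ endpoints, and bend the last $n$ endpoints down again. Nothing has been placed on the left, so the result $x'$ lies in $(f(y_1))$ by Lemma \ref{edge}.

Modulo fewer dots, this operation permutes the dotted normal diagrams up to sign, and it keeps the number of dots on each strand. Choose the permutation so that $D$ acquires $n$ through strands. The top degree part of $\Phi_n(x')$ is then a nontrivial combination of the basis elements in (H1). The other terms reduce to basis elements of lower degree. Hence $\Phi_n(x')\notin(f(y_1))$, a contradiction.
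\end{proof}

\section{Irreducible representations and their characters}\label{irreducibles}

\subsection{The classification}
A \emph{$\cW$-module} is a linear functor $n\mapsto M_n$ from $\cW$ to vector spaces, with parity forgotten. Let $\cW$-mod be the category of those with every $M_n$ finite-dimensional. By the usual theory of idempotent truncation, $L\mapsto L_n$ is a bijection from the irreducible $\cW$-modules with $L_n\neq0$ to the irreducible $\sv_n$-modules. The labeling below follows the familiar pattern for diagram algebras, as in \cite{KT,Coulembier}. The point of the theorem is part (2).

\begin{theorem}\label{classification}
\begin{enumerate}
\item For each $Z\in\cB$ there is a unique irreducible $\cW$-module $\LL(Z)$ with $\LL_{|Z|}(Z)=Z$. It vanishes in degrees below $|Z|$. Every irreducible $\cW$-module is of this form.
\item If a polynomial in the first dot kills $Z$, then it kills $\LL_n(Z)$ for all $n\geq1$. The same holds for the last dot. Every $\LL_n(Z)$ is finite-dimensional.
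\item For $n\geq1$, the irreducible $\sv_n$-modules are the $\LL_n(Z)$ with $|Z|\in\{n,n-2,\dots\}$ and $|Z|>0$, and these are pairwise non-isomorphic. Such a module factors through $\sv_n^f$ if and only if $f(y_1)Z=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Regard $Z$ as an $\sv_m$-module through $\Phi_m$, where $m=|Z|$, and let $L$ be the irreducible $\cW$-module with $L_m=Z$. If $L_r\neq0$, then $L_m=\cW(r,m)\cW(m,r)L_m$. This is impossible for $r<m$, since $\Phi_m$ kills such composites. Conversely, the lowest nonzero degree of an irreducible $\cW$-module is killed by every $e_i$, so it is an irreducible Hecke module.

(2) We have $L_n=\cW(m,n)Z$, and no nonzero vector of $L_n$ is killed by all of $\cW(n,m)$. If $f(y_1)Z=0$, then Lemma \ref{edge} gives $\cW(n,m)f(y_1)L_n=0$, so $f(y_1)L_n=0$. The last dot is treated in the same way. For $m=0$ we may take $f=1$, so $L_n=0$ for all $n\geq1$. For $m>0$ the module $Z$ is finite-dimensional, so $L_n$ is zero or an irreducible module over some finite-dimensional algebra $\sv_n^f$.

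(3) For $r\geq1$ the morphism $b_{r+1}^*:r\to r+2$ commutes with $y_1$ and has the left inverse $-b_r$. So if $m>0$, then $Z$ embeds in $L_{m+2},L_{m+4},\dots$ as a $\kk[y_1]$-module. The claims now follow from (1) and (2).
\end{proof}

Write $\chi_Z=\ch\LL(Z)$, a function on words of all lengths. For $M\in\cW$-mod the multiplicity $[M:\LL(Z)]$ is finite, and it equals $[M_n:\LL_n(Z)]$ whenever $\LL_n(Z)\neq0$. Thus
\[
\ch M=\sum_Z[M:\LL(Z)]\,\chi_Z,
\]
with finitely many contributing terms in each length. By (H4) and induction on $|Z|$, the character determines the multiplicities.

\subsection{Weights}
Let $[a]$ be the one-dimensional $\HH_1$-module on which $y_1=a$.

\begin{lemma}\label{walks}
The weights of $\LL_{2r+1}([a])$ are the walks that start at $a$ and make $r$ steps $+1$ and $r$ steps $-1$. Each has multiplicity one.
\end{lemma}

\begin{proof}
For $r\geq1$ we use the module $\mathrm C_a(\Lambda^rV_{2r+1})$ of \cite[Section 3]{IN}. Its matrices have entries in $\Z[a]$, so it is defined over $\kk$. It has a basis $v_S$ indexed by the $r$-element subsets of $\{1,\dots,2r\}$. The weight of $v_S$ is the walk from $a$ that steps down exactly at the times in $S$. If $i\in S$ then $e_iv_S=0$. Otherwise $e_iv_S$ is a signed sum of the $v_{S'}$, where $S'$ is obtained by replacing an element $i\pm1$ of $S$ with $i$.

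The weights are distinct, and these replacements lead from any subset to any other. So the module is irreducible. The element $e_{2r-1}\cdots e_3e_1$ factors through the object $1$ and does not kill $v_{\{2,4,\dots,2r\}}$. Hence the label has size $1$, and it is $[a]$ because $y_1=a$.
\end{proof}

\begin{lemma}\label{equal}
Let $M\in\cW$-mod. If $a_i=a_{i+1}$, then $b_i$ kills $M_\ba$ and $s_i$ preserves it. Hence $\HH_r$ acts on any weight space through a block of $r$ equal consecutive letters.
\end{lemma}

\begin{proof}
The operator $y_{i+1}-y_i-1$ is invertible on $M_\ba$, and $b_i(y_{i+1}-y_i-1)=0$. So $b_i$ and $e_i$ kill $M_\ba$. By \eqref{slide}, the space $M_\ba+s_iM_\ba$ is then stable under the dots and has $\ba$ as its only weight.
\end{proof}

Label the bottom endpoints of a normal diagram by $\ba$ and the top endpoints by $\bc$. We say that $(\ba,\bc)$ \emph{fits} the diagram if the two labels agree on each through strand, and differ by $\pm1$ on each cup and cap.

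\begin{lemma}\label{fit}
Let $X\subseteq\cW(m,n)$ be a subspace stable under multiplication by dots on both sides. Suppose that $X$ contains every normal diagram that $(\ba,\bc)$ fits. Then $\pi_\bc\cW(m,n)\pi_\ba=\pi_\bc X\pi_\ba$ on every $M\in\cW$-mod.
\end{lemma}

\begin{proof}
The space $Y=\pi_\bc X\pi_\ba\subseteq\Hom_\kk(M_\ba,M_\bc)$ is finite-dimensional and stable under the dots. So it suffices to show that $\pi_\bc D\pi_\ba\in Y$ for every normal diagram $D$. We use induction on the number of crossings.

We may assume that the labels fail to fit on some strand of $D$. Slide one dot from one end of this strand to the other. By \eqref{slide}, the error terms are $\pm D$ if the strand has a critical point, and undotted diagrams with fewer crossings. Let $T$ be the operator on $\Hom_\kk(M_\ba,M_\bc)$ given by the difference of the dots at the two ends, corrected by this constant $0$ or $\pm1$. By induction $T(\pi_\bc D\pi_\ba)\in Y$. Since the labels do not fit, $T$ is invertible. It preserves $Y$, so $\pi_\bc D\pi_\ba\in Y$.
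\end{proof}

\begin{corollary}\label{support}
Every weight of $\LL(Z)$ contains all the letters of $Z$.
\end{corollary}

\begin{proof}
Let $m=|Z|$. If $\bc$ is a weight of length $n$, then $\pi_\bc\cW(m,n)\pi_\ba\neq0$ for some weight $\ba$ of $Z$. The morphisms factoring through an object smaller than $m$ kill $Z$. Taking their span as $X$, we see that $(\ba,\bc)$ fits a diagram without caps.
\end{proof}

\subsection{Relations between weight multiplicities}
Let $U$ be the $\C$-algebra with generators $u_a$ for $a\in\kk$ and the \emph{electrical relations}
\begin{equation}\label{electrical}
\begin{aligned}
u_au_c&=u_cu_a&&(c\neq a\pm1),\\
u_a^2u_c-2u_au_cu_a+u_cu_a^2&=-2u_a&&(c=a\pm1).
\end{aligned}
\end{equation}

\begin{theorem}\label{relations}
\begin{enumerate}
\item For $M\in\cW$-mod, the rule $u_\ba\mapsto\ch M(\ba)$ defines a linear form on $U$.
\item The map $u\mapsto\sum_Z\chi_Z(u)Z$ is a linear isomorphism $U\to\C\cB$. For $f=\prod_a(y-a)^{\ell_a}$, it maps $\sum_au_a^{\ell_a+1}U$ onto the span of the $Z$ with $|Z|>0$ and $f(y_1)Z\neq0$.
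\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix words $\ba'$ and $\ba''$. The spaces $\bigoplus_\ba M_{\ba'\ba\ba''}$ form a $\cW$-module, with morphisms acting on the middle strands. So it is enough to check that every $\chi_Z$ vanishes on the relations \eqref{electrical} themselves. Only $|Z|=2$ matters for the first relation, and only $|Z|\in\{1,3\}$ for the second. For $|Z|=2$ or $3$ we use (H4). For $Z=[a']$, the weights of length $3$ are $(a',a'\pm1,a')$ by Lemma \ref{walks}. Both sides of the second relation then take the value $-2$ if $a'=a$, and $0$ otherwise.

(2) The sum is finite by Corollary \ref{support}. Filter $U$ by the length of words and $\C\cB$ by $|Z|$. The map is filtered, and the composite $U_0\twoheadrightarrow\operatorname{gr}U\to\C\cB$ is the isomorphism in (H4). This proves the first claim.

If $f(y_1)Z=0$, then no weight of $\LL(Z)$ begins with $a^{\ell_a+1}$, by Theorem \ref{classification}(2), Lemma \ref{equal} and (H2). So the right ideal maps into the stated span. It maps onto it by (H4) and induction on the degree.
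\end{proof}

\section{Socles and heads for a chain of adjoint functors}\label{adjoints}

Let $\cC$ be a $\kk$-linear abelian category. We assume that simple objects have endomorphism ring $\kk$, that every nonzero object has a simple subquotient, and that all multiplicities $[M:L]$ are finite. Objects may have infinite length. We write $[M]$ for the family of all multiplicities of $M$.

\begin{definition}\label{action}
An \emph{electrical action} on $\cC$ is a family of exact linear endofunctors $E_a$, for $a\in\kk$, with the following properties.
\begin{enumerate}
\item[(E1)] $E_{a-1}$ is left adjoint to $E_a$.
\item[(E2)] $\HH_r$ acts on $E_a^r$. The elements $y_1,\dots,y_r$ act by one natural endomorphism $y$ of $E_a$, placed in the $r$ positions in order or in reverse order. For simple $L$, each $y_i-a$ is nilpotent on $E_a^rL$.
\item[(E3)] For each $M$, the rule $u_\ba\mapsto[E_{a_1}\cdots E_{a_n}M]$ defines a linear map on $U$.
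\item[(E4)] For simple $L$, every nonzero subobject of $E_aL$ has a simple subobject, and every nonzero quotient has a simple quotient.
\end{enumerate}
\end{definition}

Condition (E4) is automatic if objects have finite length. Put $\eps_a(L)=\max\{r\mid E_a^rL\neq0\}$; the proof below shows that this is finite.

\begin{theorem}\label{abstract}
Let $L$ be simple with $k=\eps_a(L)>0$.
\begin{enumerate}
\item The socle $N$ of $E_aL$ is simple, and $[E_aL:N]=k$.
\item We have $\eps_a(N)=k-1$ and $\eps_{a-1}(N)=\eps_{a-1}(L)+1$. Every other composition factor of $E_aL$ has a smaller value of $\eps_a+\eps_{a-1}$.
\item Statements (1) and (2) hold for the head, with $a+1$ in place of $a-1$.
\item $\End(E_aL)=\kk[y]/(y-a)^k$.
\end{enumerate}
\end{theorem}

The use of the Kato module in the last step of the proof is modeled on \cite{GV,CR}. A count of multiplicities takes the place of biadjointness.

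\begin{proof}
Write $E=E_a$, $F=E_{a-1}$ and $x=y-a$. The \emph{type} of a simple object $X$ is the pair $(\eps_a(X),\eps_{a-1}(X))$. Let $L$ have type $(k,l)$.

\underline{Step 1: consequences of (E2)}. Suppose $X$ is simple and $E^rX\neq0$. The image of $\HH_r$ in $\End(E^rX)$ is a finite-dimensional algebra whose only irreducible module is the Kato module. By (H2), $x^{r-1}\neq0$ on $EX$, so $\eps_a(X)$ is finite. Lifting matrix units shows that $E^rX$ is a direct sum of $r!$ isomorphic objects. So all of its multiplicities are divisible by $r!$. The same holds for $F$.

\underline{Step 2: consequences of (E3)}. By \eqref{electrical}, the elements $e=u_a$, $f=u_{a-1}$ and $h=[e,f]$ satisfy the relations of $\mathfrak{sl}_2$. Hence
\begin{equation}\label{sl2}
e^{r+1}f=fe^{r+1}+(r+1)(h-r)e^r .
\end{equation}
So $E^rM=0$ implies $E^{r+1}FM=0$, and likewise with $E$ and $F$ exchanged. It follows that the composition factors of $EL$ have type at most $(k-1,l+1)$ in each coordinate, and those of $FL$ have type at most $(k+1,l-1)$. Call a factor of $EL$ \emph{leading} if its type is exactly $(k-1,l+1)$.

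A simple object $N$ embeds in $EL$ if and only if $L$ is a quotient of $FN$. In that case both bounds apply, so $N$ is leading. For the same reason a simple quotient of $FL$ has type $(k+1,l-1)$.

Suppose now that $L_0$ is simple of type $(d,0)$. Taking $r=d$ in \eqref{sl2}, we find that $e^d$ is a highest weight vector of weight $d$ modulo the left ideal generated by $f$ and $e^{d+1}$. Therefore
\begin{equation}\label{count}
[E^dF^dE^dL_0]=(d!)^2\,[E^dL_0].
\end{equation}

\underline{Step 3: a subobject of large multiplicity}. By Step 1 and (E4), the object $\ker x\cap\im x^{k-1}\subseteq EL$ has a simple subobject $N$. For $0\leq j<k$ we have
\[
\ker x^{j+1}/\ker x^j\cong\ker x\cap\im x^j\supseteq N.
\]
So $[EL:N]\geq k$, and if equality holds then $[\ker x:N]=1$.

\underline{Step 4: uniqueness of the leading factor}. Put $d=k+l$. Apply $F$ to $L$ and take a simple quotient, and do this $l$ times. We reach a simple object $L_0$ of type $(d,0)$. Define a \emph{path} to be a sequence $L_0=X_0,X_1,\dots,X_d$ in which $X_{j+1}$ is a leading factor of $EX_j$. Its \emph{weight} is $\prod_j[EX_j:X_{j+1}]$. By Step 3 every shorter sequence of this kind extends to a path. In particular some path passes through $L$. Step 3 also gives a path $L_0,L_1,\dots,L_d$ with $L_{j+1}\subseteq EL_j$ and $[EL_j:L_{j+1}]\geq d-j$. Its weight is at least $d!$.

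Let $M=E^dL_0$. By \eqref{count}, $[F^dM:L_0]\leq(d!)^2$, and if equality holds then $E^d$ kills every other composition factor of $F^dM$. Since $L_d\subseteq M$, the object $L_0$ is a quotient of $F^dL_d$. So $[F^dL_d:L_0]\geq d!$ by Step 1. Thus
\[
[F^dM:L_0]\geq[M:L_d]\,[F^dL_d:L_0]\geq(d!)^2 .
\]
Equality holds throughout, and $[M:L_d]=d!$. A composition factor of $M$ of type $(0,d)$ beyond these $d!$ would give $F^dM$ a further factor of type $(d,0)$, by Step 2. This is impossible.

Every path ends in a factor of $M$ of type $(0,d)$. So the weights of all paths add up to at most $d!$. Consequently $L_0,\dots,L_d$ is the only path, $L=L_l$, and $[EL_j:L_{j+1}]=d-j$ for all $j$. In particular $N=L_{l+1}$ is the only leading factor of $EL$, and it has multiplicity $k$.

\underline{Step 5: the socle}. Every simple subobject of $EL_j$ is leading, so it is isomorphic to $L_{j+1}$. Put $W_j=\Hom(L_{j+1},EL_j)$. Since $E$ is exact, composition gives an injection
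\[
W_0\otimes\cdots\otimes W_{d-1}\hookrightarrow W=\Hom(L_d,M),
\]
under which the $d$ dots act on the $d$ tensor factors. The $\HH_d$-module $W$ has dimension at most $[M:L_d]=d!$, so it is the Kato module. The central element $\sum_i(y_i-a)$ therefore acts on it by zero. A sum of nilpotent operators on different tensor factors vanishes only if each of them does. So every map $L_{j+1}\to EL_j$ lands in $\ker x$, where $L_{j+1}$ has multiplicity one by Step 3. Hence $\dim W_j=1$. This proves (1) and (2).

The same argument, applied to the pair $E_a,E_{a+1}$ in the opposite category, proves (3). Finally, every nonzero subobject of $EL$ contains $N$, so $\dim\End(EL)\leq[EL:N]=k$. Since $x$ is nilpotent and $x^{k-1}\neq0$, we get (4).
\end{proof}

\section{The branching graph}\label{graph}

\subsection{Restriction functors}
For $M\in\cW$-mod define $RM$ by $(RM)_n=M_{n+1}$, with a morphism $\phi$ acting as $\phi\otimes1$. The last dot is an endomorphism of $RM$. Let $R_aM$ be its generalized $a$-eigenspace, and put $\eta_n=(-1)^{\lfloor n/2\rfloor}$.

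\begin{lemma}\label{restriction}
The functors $R_a$ form an electrical action on $\cW$-mod, and $\eps_a(\LL(Z))=\eps_a(Z)$.
\end{lemma}

\begin{proof}
The maps $\eta_n(1_n\otimes b^*)$ and $\eta_n(1_n\otimes b)$ define module homomorphisms $M\to R^2M$ and $R^2M\to M$; the signs compensate for the odd parity of cups and caps. Both zigzag composites are $\pm1$ in each degree, so $R$ is adjoint to itself. The relation $b_1y_2=b_1(y_1+1)$ shows that this adjunction pairs $R_{a-1}$ on the left with $R_a$ on the right. This is (E1).

By Lemma \ref{equal}, $\HH_r$ acts on $R_a^r\LL(Z)$. By Theorem \ref{classification}(2) and (H3), $(y_r-a)^{\eps_a(Z)}$ acts by zero. So the action factors through a finite-dimensional algebra, and (E2) follows. By (H2) we also get $\eps_a(\LL(Z))\leq\eps_a(Z)$, and the reverse inequality is clear. Condition (E3) follows from Theorem \ref{relations}(1), since characters determine multiplicities.

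For (E4), let $L=\LL(Z)$ and $m=|Z|$. If $0\neq X\subseteq R_aL$, then $R_{a-1}X$ maps onto $L$, so $X_{m+1}\neq0$. Among the nonzero submodules of $X$, choose one with degree $m+1$ part of least dimension. The submodule generated by that part is irreducible. Dually, if $Q$ is a nonzero quotient of $R_aL$, then $L$ embeds in $R_{a+1}Q$, so $Q_{m+1}\neq0$. Choose a nonzero quotient of $Q$ with degree $m+1$ part of least dimension. All its proper submodules vanish in that degree, so their sum is a maximal submodule.
\end{proof}

\subsection{Restriction from $\sv_n$ to $\sv_{n-1}$}
The restriction of an $\sv_n$-module to $\sv_{n-1}$ is the direct sum of the generalized eigenspaces $\Res_a$ of $y_n$. For $|Z|=n$ these are described by (H3). The next theorem covers all other irreducible modules. Recall the definition \eqref{rule} of $Z^{a\to c}$.

\begin{theorem}\label{branching}
Let $Z\in\cB$ with $0<|Z|<n$ and $|Z|\equiv n\bmod 2$. Put $k=\eps_a(Z)$ and $M=\Res_a\LL_n(Z)$. If $k=0$ then $M=0$. If $k>0$, then:
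\begin{enumerate}
\item the socle of $M$ is $\LL_{n-1}(Z^{a\to a-1})$;
\item the head of $M$ is $\LL_{n-1}(Z^{a\to a+1})$;
\item for $c=a\pm1$, the module $\LL_{n-1}(Z^{a\to c})$ has multiplicity $k$ in $M$, and every other composition factor $\LL_{n-1}(Z')$ satisfies
\[
\eps_a(Z')+\eps_c(Z')<\eps_a(Z)+\eps_c(Z);
\]
\item $\End_{\sv_{n-1}}(M)=\kk[y_n]/(y_n-a)^k$.
\end{enumerate}
In particular, the restriction of every irreducible $\sv_n$-module has multiplicity-free socle and head.
\end{theorem}

\begin{proof}
We have $M=(R_a\LL(Z))_{n-1}$, so the case $k=0$ follows from Lemma \ref{restriction}. Let $k>0$ and $m=|Z|$. By Theorem \ref{abstract}, $R_a\LL(Z)$ has an irreducible socle $\LL(Y)$, and $\LL(Z)$ is a quotient of $R_{a-1}\LL(Y)$. Comparing lowest degrees in these two statements gives $|Y|\geq m-1$ and $m\geq|Y|-1$. By parity, $|Y|=m\pm1$.

If $|Y|=m-1$, then $Y$ is a submodule of $\Res_aZ$, so $Y=\tilde e_aZ$. If $|Y|=m+1$, then $Z$ is a quotient of $\Res_{a-1}Y$, so $Y=\tilde f_{a-1}Z$. Now $\LL(\tilde e_aZ)$ is always a composition factor of $R_a\LL(Z)$, as one sees in degree $m-1$. By Theorem \ref{abstract}(2), it is the socle exactly when $\eps_{a-1}(\tilde e_aZ)>\eps_{a-1}(Z)$. Hence $Y=Z^{a\to a-1}$. In the same way the head is $\LL(Z^{a\to a+1})$.

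It remains to pass to degree $n-1$. Each label $Z^{a\to c}$ has size at most $m+1\leq n-1$. Its size is positive because $\eps_c(Z^{a\to c})>0$. So the socle and the head of $R_a\LL(Z)$ are both nonzero in degree $n-1$.

An $\sv_{n-1}$-submodule $X\subseteq M$ generates a $\cW$-submodule of $R_a\LL(Z)$ whose part in degree $n-1$ is $X$. If $X\neq0$, this submodule contains the socle. If $X\neq M$, it lies in the unique maximal submodule. This proves (1) and (2), and (3) follows from Theorem \ref{abstract}.

The image of $(y-a)^{k-1}$ on $R_a\LL(Z)$ contains the socle, so $(y_n-a)^{k-1}M\neq0$. Also $\dim\End(M)\leq k$ by (1) and (3). This proves (4). For the last sentence, note that the socles for different $a$ have different letters modulo the span of all sums $\{c\}+\{c+1\}$ only when their parities differ, so we argue directly. Suppose $Z^{a\to a-1}=Z^{a'\to a'-1}$. Then the two labels have the same size, so they come from the same line of \eqref{rule}. Comparing letters gives $a=a'$. The heads, and the case $|Z|=n$, are treated in the same way.
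\end{proof}

Im and Norton asked whether restrictions of irreducible calibrated modules are semisimple, and gave counterexamples. We can now say when this happens, for any irreducible module.

\begin{corollary}
In Theorem \ref{branching}, let $k>0$. Then $M$ is indecomposable. It is irreducible if and only if $k=1$ and $\eps_c(\tilde e_aZ)>\eps_c(Z)$ for both $c=a\pm1$.
\end{corollary}

\begin{proof}
The socle is irreducible, so $M$ is indecomposable. It is irreducible exactly when the socle and the head are isomorphic and occur once. The modules $\tilde f_{a-1}Z$ and $\tilde f_{a+1}Z$ have different letters, so the socle and the head agree only when both have the label $\tilde e_aZ$.
\end{proof}

\subsection{Modular branching for the finite algebra}
Take $f=y$ in Theorem \ref{classification}, and let $p$ be the characteristic of $\kk$. The irreducible $\sBr_n$-modules are the $\LL_n(\lambda)=\LL_n(D^\lambda)$, where $\lambda$ is a nonempty $p$-regular partition of $n,n-2,\dots$ and $D^\lambda$ is the irreducible module of the symmetric group. Here $\eps_a(\lambda)$ is the number of normal nodes of residue $a$, the operator $\tilde e_a$ removes the good node, and $\tilde f_a$ adds the cogood node \cite{Kleshchev}. All composition factors of a restriction are again killed by $y_1$. So Theorem \ref{branching} reads as follows.

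\begin{corollary}
Let $|\lambda|<n$ and $\eps_a(\lambda)>0$. To find the socle of $\Res_a\LL_n(\lambda)$, remove the good node of residue $a$ from $\lambda$ if this increases the number of normal nodes of residue $a-1$. Otherwise add the cogood node of residue $a-1$ to $\lambda$. To find the head, do the same with $a+1$ in place of $a-1$. Both occur $\eps_a(\lambda)$ times as composition factors.
\end{corollary}

\begin{example}
Let $\kk=\C$ and $\lambda=(j)$ with $2\leq j<n$. Then $a=j-1$, the socle has label $(j-1)$, and the head has label $(j+1)$. This is the pattern of Pascal's triangle in \cite{IN}.
\end{example}

\begin{example}
Let $p=3$, $n=6$ and $\lambda=(3,1)$. Then $\eps_2(\lambda)=2$ and $\eps_0(\lambda)=\eps_1(\lambda)=0$. Removing the good node gives $(3)$, which has no normal node of residue $0$ or $1$. So the restriction of $\LL_6(3,1)$ to $\sBr_5$ is indecomposable, with socle $\LL_5(3,1,1)$ and head $\LL_5(4,1)$. Each occurs twice, and the endomorphism algebra has dimension $2$.
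\end{example}

\subsection{Category $\cO$ for the periplectic Lie superalgebra}
Let $\kk=\C$, and let $V$ be the natural $\fp(N)$-module. By \cite{VW}, $\cW$ acts on the modules $M\otimes V^{\otimes n}$ by even and odd homomorphisms, naturally in $M$. The translation functor $\Theta_a$ sends $M$ to the generalized $a$-eigenspace of $y_1$ on $M\otimes V$.

\begin{corollary}\label{catO}
Let $L$ be a simple module in the BGG category $\cO$ of $\fp(N)$, and suppose $\Theta_aL\neq0$. Then $\Theta_aL$ has simple socle and simple head. Each occurs exactly $k$ times as a composition factor, where $k$ is maximal with $\Theta_a^kL\neq0$, and $\End(\Theta_aL)\cong\C[x]/(x^k)$.
\end{corollary}

\begin{proof}
Objects of $\cO$ have finite length, finite-dimensional weight spaces and finite-dimensional endomorphism algebras. The parity of a root is half the sum of its coordinates modulo $2$. So $\cO$ is the direct sum of a subcategory $\cO'$ and its parity shift. Changing parity where necessary, we regard the $\Theta_a$ as exact endofunctors of $\cO'$. Cups and caps make $\Theta_{a+1}$ left adjoint to $\Theta_a$.

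For each weight $\mu$ of $\fp(N)$, the spaces $(M\otimes V^{\otimes n})_\mu$ form an object of $\cW$-mod. Lemma \ref{equal} therefore gives the Hecke action on $\Theta_a^r$. Theorem \ref{relations}(1) gives the electrical relations for formal characters, and these determine the multiplicities in $\cO'$. So the functors $E_a=\Theta_{-a}$, with $y$ and $s$ negated, form an electrical action. Now apply Theorem \ref{abstract}.
\end{proof}

\section{Products of characters and the Jacobson radical}\label{products}

\subsection{Separating the eigenvalues}
The ordinary induction product does not carry over to $\cW$-modules, so we first multiply modules whose eigenvalues are far apart. The idea of doing this is borrowed from the tensor product for Heisenberg categories in \cite{BSW}. Fix a subset $I\subseteq\kk$ with $I+1=I$.

\begin{lemma}\label{compress}
Let $M\in\cW$-mod, and let $\pi$ be the projection onto the weight spaces whose letters all lie in $I$. Then $\phi\mapsto\pi\phi\pi$ makes $\pi M$ a $\cW$-module.
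\end{lemma}

\begin{proof}
Let $N$ be the submodule generated by the vectors $(1-\pi)b_i^*v$ with $v\in\pi M$. We first show that $\pi N=0$. Let $v\in\pi M_m$ be a weight vector. A component $\pi_\ba b_i^*v$ outside $\pi M$ has exactly two letters outside $I$, in positions $i$ and $i+1$. It equals $h(y_i)b_i^*v$ for some polynomial $h$. Let $\bc$ be a word of length $n$ in $I$. Then $(\ba,\bc)$ fits only diagrams with the cap $\{i,i+1\}$. Apply Lemma \ref{fit} with $X=\cW(m,n)\,b_i\,\kk[y_i]$. By \eqref{bubble},
\[
\pi_\bc\cW(m+2,n)\pi_\ba b_i^*v\subseteq\pi_\bc\cW(m,n)\,b_i\,\kk[y_i]\,b_i^*v=0 .
\]

So $\pi M$ is identified with $\pi(M/N)$, and it suffices to show that this is a submodule of $M/N$. It is stable under dots and caps, and it is stable under cups by the definition of $N$. By \eqref{slide}, the space $\pi(M/N)+s_i\pi(M/N)$ is then stable under the dots, and all its weights have letters in $I$. So $\pi(M/N)$ is stable under crossings.
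\end{proof}

For $M\in\cW$-mod, the spaces $M_{k+l}$ form a module over the ordinary tensor product $\cW\otimes\cW$. A morphism $\phi$ in the first factor acts as $\phi\otimes1$. A morphism $\psi$ in the second factor acts as $1\otimes\psi$ if it is even, and as $\eta_k(1\otimes\psi)$ if it is odd. An irreducible $\cW\otimes\cW$-module that is finite-dimensional in each bidegree is an outer tensor product of two irreducible $\cW$-modules, since $\kk$ is algebraically closed.

\begin{theorem}\label{product}
Let $Z,Z'\in\cB$.
\begin{enumerate}
\item If $Z$ and $Z'$ are separated, then $\chi_{Z\circ Z'}=\chi_Z*\chi_{Z'}$.
\item In general, $\chi_Z*\chi_{Z'}$ is the character of an object of $\cW$-mod.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $I$ containing the letters of $Z$ and none of the letters of $Z'$. Let $M=\LL(Z\circ Z')$. Let $M^{k,l}\subseteq M_{k+l}$ be the sum of the weight spaces whose first $k$ letters lie in $I$ and whose last $l$ letters do not. Applying Lemma \ref{compress} in each factor makes $\bigoplus M^{k,l}$ a $\cW\otimes\cW$-module.

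Two such weights fit only diagrams of the form $D_1\otimes D_2$. By Lemma \ref{fit}, every map $M^{k,l}\to M^{k',l'}$ obtained by applying a morphism of $\cW$ and projecting is also induced by $\cW\otimes\cW$. As $M$ is irreducible, so is $\bigoplus M^{k,l}$. It is therefore an outer tensor product of irreducible modules. By (H5), its part of lowest total degree has character $\ch Z\otimes\ch Z'$. So it is $\LL(Z)\boxtimes\LL(Z')$.

By Theorem \ref{relations}(1), letters in $I$ commute with letters outside $I$. Hence $\ch M(\ba)=\chi_Z(\ba')\chi_{Z'}(\ba'')$, where $\ba'$ and $\ba''$ are the subwords of $\ba$ inside and outside $I$. Taking $|Z'|=0$ shows that $\chi_Z$ is supported on words in $I$. Likewise $\chi_{Z'}$ is supported on words outside $I$. So the formula for $\ch M$ is the shuffle product.

(2) Let $\KK$ be an algebraic closure of $\kk(t)$, and let $\mathfrak o\subset\KK$ be a valuation ring dominating $\kk[t]_{(t)}$. Its residue field is $\kk$. Extend $\LL(Z)$ and $\LL(Z')$ to $\KK$, where they remain irreducible. Twist the second by the automorphism $y\mapsto y+t$ of $\cW$. By (1), the shuffle product of their characters is the character of an irreducible module $M$ over $\KK$.

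Choose a nonzero vector $v\in M_m$, and let $\Lambda_n$ be the $\mathfrak o$-span of $\cW(m,n)v$. It spans $M_n$ over $\KK$. All eigenvalues of the dots lie in $\mathfrak o$, so the dots act on $M_m$ and $M_n$ by operators integral over $\mathfrak o$. By Theorem \ref{basis}, $\Lambda_n$ is finitely generated, hence free of rank $\dim M_n$. The spaces $\Lambda_n\otimes_{\mathfrak o}\kk$ form a $\cW$-module. Its weights are those of $M$ with $t$ set to $0$, so its character is $\chi_Z*\chi_{Z'}$.
\end{proof}

\subsection{The symplectic group}
Let $\kk=\C$ and $A=\{1,\dots,2r\}$ with $r\geq1$. Lam and Pylyavskyy \cite{LP} proved that the Lie algebra with generators $u_a$ for $a\in A$ and relations \eqref{electrical} is $\mathfrak{sp}_{2r}$. Let $\cB_A$ be the set of $Z$ with all letters in $A$. For Hecke algebras, (H4) identifies the span of the characters in $\cB_A$ with the coordinate ring of a unipotent group. In the periplectic case the group is simple.

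\begin{theorem}\label{symplectic}
For each $Z\in\cB_A$ there is a unique regular function $F_Z$ on $\mathrm{Sp}_{2r}(\C)$ such that, for every word $\ba$ in $A$,
\[
\dim\LL(Z)_\ba=\frac{\partial^n}{\partial t_1\cdots\partial t_n}\Big|_{t=0}F_Z\big(\exp(t_1u_{a_1})\cdots\exp(t_nu_{a_n})\big).
\]
The $F_Z$ form a basis of $\C[\mathrm{Sp}_{2r}]$. In this basis both the product and the coproduct have nonnegative integer structure constants.
\end{theorem}

\begin{proof}
Let $U_A=U(\mathfrak{sp}_{2r})$. By Corollary \ref{support}, $\chi_Z$ vanishes on words in $A$ unless $Z\in\cB_A$. So the proof of Theorem \ref{relations}(2) applies to the alphabet $A$. It identifies $U_A$ with $\C\cB_A$, and it identifies $K_\ell=\sum_{a\in A}u_a^{\ell+1}U_A$ with the span of a subset of $\cB_A$. The associated graded space of $U_A/K_\ell$ is a finite-dimensional irreducible $\mathfrak{sl}_{2r+1}$-module, so $K_\ell$ has finite codimension. Each $\chi_Z$ vanishes on some $K_\ell$. Hence the $\chi_Z$ form a basis of the space of linear forms on $U_A$ that vanish on some $K_\ell$.

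Such a form is a matrix coefficient of the finite-dimensional module $U_A/K_\ell$. Conversely, each $u_a$ belongs to an $\mathfrak{sl}_2$-triple, so it is nilpotent on every finite-dimensional module. Thus the space in question is the space of all matrix coefficients, which is $\C[\mathrm{Sp}_{2r}]$.

The product of functions corresponds to the shuffle product, so it is positive by Theorem \ref{product}. The coproduct of $F_Z$ corresponds to $(\ba,\bc)\mapsto\chi_Z(\ba\bc)$. This is the character of a $\cW\otimes\cW$-module, so it is positive as well.
\end{proof}

\subsection{The Jacobson radical}
We return to an arbitrary $\kk$. For $n\geq1$ and $m\in\{n,n-2,\dots\}$ with $m>0$, define
\[
P_m=\{x\in\sv_n\mid\Phi_m(\alpha x\beta)=0\text{ for all }\alpha\in\cW(n,m),\ \beta\in\cW(m,n)\}
\]
and
\[
\delta_{n,m}=\sum_{r_1+\dots+r_m=(n-m)/2}\ \frac{n!}{\prod_{j=1}^m(2r_j+1)\,(r_j!)^2},
\]
where the $r_j$ are nonnegative integers.

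\begin{theorem}\label{radical}
\begin{enumerate}
\item The Jacobson radical is $\JJ(\sv_n)=\bigcap_mP_m$, and it is nilpotent.
\item The algebra $\sv_n$ has exactly $\lceil n/2\rceil$ minimal prime ideals, namely the $P_m$.
\item The quotient $\sv_n/P_m$ has PI degree $\delta_{n,m}$. This number is the largest dimension of a module $\LL_n(Z)$ with $|Z|=m$.
\item In the definition of $P_m$ it is enough to let $\alpha$ and $\beta$ run over the finitely many dotted normal diagrams with fewer than $m$ dots on each strand.
\end{enumerate}
\end{theorem}

\begin{proof}
As in the proof of Theorem \ref{classification}(2), $x$ kills $\LL_n(Z)$ if and only if every $\Phi_m(\alpha x\beta)$ kills $Z$. Let $a_1,\dots,a_m\in\kk$ be such that no two differ by an integer. Then $[a_1]\circ\cdots\circ[a_m]$ is irreducible by (H5). Such tuples are Zariski dense, and $\HH_m$ is free over $\kk[y_1,\dots,y_m]$, so no nonzero element of $\HH_m$ kills all these modules. Hence $P_m$ is the intersection of the annihilators of the $\LL_n(Z)$ with $|Z|=m$. By Theorem \ref{classification}, $\JJ(\sv_n)=\bigcap_mP_m$.

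Let $I_m\subseteq\sv_n$ be the span of the morphisms factoring through $m$, with $I_{-1}=0$. For $m>0$ the definition of $P_m$ gives $I_mP_mI_m\subseteq I_{m-2}$. So if $\JJ(\sv_n)^j\subseteq I_m$, then $\JJ(\sv_n)^{2j+1}\subseteq I_{m-2}$. Also $I_0^2=0$ by Lemma \ref{edge}. Starting from $I_n=\sv_n$, we conclude that $\JJ(\sv_n)$ is nilpotent. This proves (1).

Now extend scalars to an algebraic closure $\KK$ of $\kk(t_1,\dots,t_m)$, and put
\[
G=\LL_n([t_1]\circ\cdots\circ[t_m]).
\]
The $\kk$-algebra $\HH_m$ acts faithfully on $[t_1]\circ\cdots\circ[t_m]$. So $P_m$ is the annihilator of $G$ in $\sv_n$. By Theorem \ref{product}(1) and Lemma \ref{walks}, the weights of $G$ are the shuffles of $m$ closed walks based at $t_1,\dots,t_m$, each with multiplicity one. Counting them gives $\dim G=\delta_{n,m}$.

Since $G$ is irreducible over $\KK$, the algebra $\sv_n/P_m$ spans $\End_\KK(G)$ over $\KK$. It is therefore prime, of PI degree $\delta_{n,m}$, and its irreducible modules have dimension at most $\delta_{n,m}$. The same count shows that this bound is attained by $\LL_n([a_1]\circ\cdots\circ[a_m])$, with the $a_j$ as above. This proves (3).

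For (2), every prime ideal contains some $P_m$ by (1). It remains to see that the $P_m$ are incomparable. Let $m<m'$. Then $I_m\subseteq P_{m'}$ but $I_m\not\subseteq P_m$, so $P_{m'}\not\subseteq P_m$. On the other hand, the description of the weights of $G$ shows that $P_m\cap\kk[y_1,\dots,y_n]$ is the ideal of a finite union of affine subspaces of dimension $m$. So $P_m\not\subseteq P_{m'}$.

For (4), the polynomial $\prod_j(y_1-t_j)$ kills $\LL([t_1]\circ\cdots\circ[t_m])$ in all degrees. By the spanning argument of Theorem \ref{cyclotomic}, every morphism acts on this module as a $\KK$-linear combination of the stated diagrams. So if $x$ passes the finite test, it kills $G$ and lies in $P_m$.
\end{proof}

For $n=2$ the theorem gives $\JJ(\sv_2)=(e_1)$, as found in \cite{IN}.

\subsection{Final remarks}
1. Theorem \ref{branching} determines the socle, the head, their multiplicities and the endomorphism algebra of each summand of a restriction. It does not determine the multiplicities of the remaining composition factors. That problem contains the corresponding one for $\HH_n$. In Corollary \ref{catO} we have not identified the highest weights of the socle and the head.

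2. Theorem \ref{radical} gives a finite test for membership in $\JJ(\sv_n)$. We have not found generators of this ideal or its exact index of nilpotency, and we make no claim about the radical of $\sBr_n$.

3. Characteristic $2$ is excluded for two reasons. The proof of \eqref{bubble} divides by $2$, and in characteristic $2$ the neighbors $a-1$ and $a+1$ coincide.

\end{document}
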